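\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theorem-no-label}{Theorem}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\M}{\mathsf{M}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Matroid polytopes without flag triangulations}
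\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Matroid polytopes, flag triangulations, paving matroids, random greedy packings}
\subjclass[2020]{52B40, 52B20, 05B35, 05D40}

\begin{document}

\begin{abstract}
De Loera, Ferroni, Morales and Rambau conjectured that every polymatroid base polytope has a unimodular flag triangulation, not necessarily a regular one. We disprove this conjecture. In every sufficiently large rank there are paving matroids whose base polytopes have no flag triangulation, unimodular or not: each triangulation has a missing triangle inside a four-dimensional face. The proof combines a local obstruction, carried by two hyperplanes that meet in a flat of corank two, with an analysis of random greedy packings. It involves no computer calculations.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The base polytope $\PP(\M)$ of a matroid $\M$ is the convex hull of the indicator vectors of its bases. Its triangulations connect matroid theory with the theory of lattice polytopes \cite{HPPS,BL} and with commutative algebra \cite{Sturmfels,HH}. In particular, they offer a geometric approach to White's conjecture that the toric ideal of a matroid is generated by quadrics \cite{White}.

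In this paper a \textbf{triangulation} of a $0/1$-polytope uses only the vertices of the polytope, which are all of its lattice points. It is \textbf{unimodular} if its simplices have normalized volume one, and \textbf{regular} if it is induced by a height function. It is \textbf{flag} if every set of vertices that are pairwise joined by edges spans a simplex. The smallest possible failure of flagness is a \textbf{missing triangle}, that is, three vertices that are pairwise joined by edges but do not span a simplex. A triangulation with all three properties corresponds to a quadratic Gr\"obner basis of the toric ideal, and in 2002 Herzog and Hibi \cite{HH} asked whether every discrete polymatroid has such a basis.

Positive answers are known for several classes. They include uniform matroids \cite{Sturmfels}, matroids of rank two \cite{OH}, and base-sortable matroids and positroids \cite{Blum,LP}. In \cite{BL} Backman and Liu showed that every matroid polytope has a regular unimodular triangulation, which left flagness as the remaining issue. In \cite{DFMR} De Loera, Ferroni, Morales and Rambau answered the question of Herzog and Hibi in the negative, by showing that the base polytope of the Fano plane has no regular unimodular flag triangulation. The same theorem was proved by Backman, Cheung, Laso\'n, Liu and Micha{\l}ek in \cite{BCLLM}.

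The Fano plane is no obstruction to flagness itself. Its base polytope has thousands of unimodular flag triangulations, none of them regular \cite{DFMR}. The authors of that paper ran their computer search on other small matroids as well and found none without a unimodular flag triangulation. They proposed the following.

\begin{conjecture}[\cite{DFMR}]\label{conj}
Every polymatroid base polytope has a unimodular flag triangulation.
\end{conjecture}

In this article we disprove Conjecture~\ref{conj} within the class of \textbf{paving matroids}, those in which every circuit has size at least the rank. Paving matroids are split matroids in the sense of Joswig and Schr\"oter \cite{JS}: their polytopes arise from a hypersimplex by cutting off pairwise disjoint pieces.

\subsection*{Main results}
A counterexample must exclude non-regular triangulations, so no argument with height functions is available. We work only with the diagonals that a triangulation selects in the square faces of the polytope. As a result we do not need unimodularity either. The following statement appears below as Theorem~\ref{thm:main}.

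\begin{theorem-no-label}
Let $k\geq 10^{27}$, and let $n$ be sufficiently large in terms of $k$. There is a paving matroid $\M$ of rank $k$ on $n$ elements such that every triangulation of $\PP(\M)$ has a missing triangle contained in a four-dimensional face. In particular, $\PP(\M)$ has no flag triangulation.
\end{theorem-no-label}

The proof has two parts. In a contraction of rank two, every pair of parallel elements imposes, through the diagonals of squares, a linear order on the elements outside its parallel class. We show in Proposition~\ref{prop:local} that, in a flag triangulation, two large parallel classes cannot both be evenly spread in each other's orders. A flag triangulation must therefore adapt these orders to the parallel classes, in many contractions at once. On the other hand, the orders belonging to different contractions are strongly dependent, and in large rank there are few possibilities for them (Lemma~\ref{lem:count}). If the hyperplanes of $\M$ are chosen at random, there are too few (Lemma~\ref{lem:random}). We have not tried to optimize the bound on $k$.

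\section{Missing triangles in paving matroid polytopes}

\subsection{The set up}
We refer to \cite{Oxley} for matroids and to \cite{DRS} for triangulations. Three elementary facts will be used freely. A triangulation of a polytope restricts to a triangulation of each face. It contains every edge of the polytope, and exactly one diagonal of every square face. Distinct simplices of a triangulation have disjoint relative interiors, and hence distinct barycenters.

We call a triangulation \textbf{locally flag} if no four-dimensional face of the polytope contains a missing triangle. Flag triangulations are locally flag.

\begin{notation}
The ground set is $E=\{1,\dots,n\}$ and the rank is $k$. We fix an integer $m\geq 2$ and put
\[
h:=k-2+m,\qquad N:=\binom{h}{k-2}=\binom{h}{m}.
\]
We always assume $n>h$. The letter $S$ is reserved for subsets of $E$ of size $k-2$. We write $A+x$ and $A-x$ for $A\cup\{x\}$ and $A\smallsetminus\{x\}$, and we identify sets with their indicator vectors. The hypersimplex $\Delta_{j,A}$ is the convex hull of the $j$-subsets of $A$.
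\end{notation}

A \textbf{packing} is a family $\HH$ of $h$-subsets of $E$, called \textbf{blocks}, any two of which share at most $k-2$ elements. The $k$-subsets of $E$ that lie in no block are the bases of a paving matroid $\M(\HH)$; see \cite[Section~2.1]{Oxley}. The \textbf{link} of $S$ is the family
\[
\CC_S:=\{H\smallsetminus S\ :\ S\subseteq H\in\HH\}.
\]
It consists of pairwise disjoint $m$-sets, namely the non-trivial parallel classes of the rank two matroid $\M(\HH)/S$. In particular $|\CC_S|\leq n/m$.

\begin{example}\label{ex:faces}
Let $H$ be a block. The inequality $\sum_{e\in H}x_e\leq k-1$ is valid on $\PP(\M(\HH))$. A set with $k-1$ elements in $H$ and one outside $H$ lies in no block, so the corresponding face is
\[
\FF_H:=\Delta_{k-1,H}\times\Delta_{1,E\smallsetminus H}.
\]
This polytope is defined for every $h$-set $H$, and it does not depend on the other blocks. If $H=S\cup C$ and $H'=S\cup C'$ are distinct blocks, then $\FF_H\cap\FF_{H'}$ is the product of simplices with vertices $S+b+x$, for $b\in C$ and $x\in C'$. Two such blocks form a modular pair of cyclic flats. The faces arising from modular pairs are described for arbitrary split matroids in \cite[Section~2]{FS}.
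\end{example}

\subsection{Products of simplices and a technical lemma}
Let $H$ be an $h$-set, let $\T$ be a triangulation of $\FF_H$, and let $S\subseteq H$. When $S$ is understood, we abbreviate the vertex $S+b+y$ to $by$ or $yb$. For distinct $b,b'\in H\smallsetminus S$ and distinct $y,z\in E\smallsetminus H$, the vertices $by,bz,b'y,b'z$ span a square face. We define
\[
y<_{bb'}z \quad\Longleftrightarrow\quad [by,\,b'z]\text{ is an edge of }\T .
\]
The next lemma is standard. It says that these relations form acyclic systems of permutations in the sense of Ardila and Ceballos \cite{AC}; see also \cite{Santos}.

\begin{lemma}\label{lem:orders}
Let $a,b,c\in H\smallsetminus S$ be distinct, and let $y,z\in E\smallsetminus H$ be distinct.
\begin{enumerate}[\rm(a)]
\item The relation $<_{ab}$ is a linear order on $E\smallsetminus H$, and $<_{ba}$ is its reverse.
\item If $y<_{ab}z$ and $y<_{bc}z$, then $y<_{ac}z$.
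\item Let $Z$ be a $k$-subset of $H$. For distinct $e,f\in Z$ write $e\prec f$ if $[Z-e+y,\,Z-f+z]$ is an edge of $\T$. Then $\prec$ is a linear order on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a triangulated prism with bottom vertices $u_1,u_2,u_3$ and corresponding top vertices $v_1,v_2,v_3$. For $i\neq j$ draw an arc $i\to j$ if $[u_i,v_j]$ is an edge. This gives a tournament, since each square has exactly one diagonal. The bottom triangle lies in a tetrahedron, whose fourth vertex is some $v_j$. Then $j$ is a sink, so the tournament is transitive. All three statements follow by applying this to the faces of $\FF_H$ that are triangular prisms.
\end{proof}

For the rest of this subsection and the next, let $\HH$ be a packing and let $\T$ be a triangulation of $\PP(\M(\HH))$. Fix $S$ and two distinct members $C,C'\in\CC_S$. Restricting $\T$ to $\FF_{S\cup C}$ and to $\FF_{S\cup C'}$ gives orders $<_{bb'}$ for $b,b'\in C$ and orders $<_{xx'}$ for $x,x'\in C'$. On the common face of Example~\ref{ex:faces} they describe the same diagonals:
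\begin{equation}\label{eq:sym}
x<_{bb'}x'\quad\Longleftrightarrow\quad b<_{xx'}b' .
\end{equation}

Let $b,b',b''\in C$ be distinct, and let $x$ and $x'$ be the first and the last element of $C'$ in the order $<_{bb'}$. We say that $\{b,b'\}$ \textbf{encloses} $b''$ if $b''$ lies between $b$ and $b'$ in the order $<_{xx'}$. This condition is symmetric in $b$ and $b'$. The following lemma is our substitute for a height function.

\begin{lemma}\label{lem:key}
Suppose that $\T$ is locally flag. Among any three elements of $C$, some two enclose the third.
\end{lemma}

\begin{proof}
Suppose that $b_1,b_2,b_3\in C$ form a counterexample. Indices are taken modulo $3$. Write $<_{i,j}$ for $<_{b_ib_j}$, and let $p_i$ and $q_i$ be the first and the last element of $C'$ in $<_{i,i+1}$. By \eqref{eq:sym}, the element $b_i$ precedes $b_{i+1}$ in $<_{p_iq_i}$. By assumption, $b_{i+2}$ either precedes both of them or follows both. Call the index $i$ \emph{forward} in the second case. Exchanging the names of $b_1$ and $b_2$ exchanges $p_1$ and $q_1$, which reverses the order $<_{p_1q_1}$. Hence we may assume that the index $1$ is forward.

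Let $i$ be forward. By \eqref{eq:sym} this means that $p_i<_{i+1,i+2}q_i$. The first and last elements of $C'$ are $q_i$ and $p_i$ in the order $<_{i+1,i}$, and they are $q_{i+2}$ and $p_{i+2}$ in the order $<_{i,i+2}$. So in both of these orders we have $q_{i+2}\leq p_i$ and $q_i\leq p_{i+2}$. Lemma~\ref{lem:orders}(b) now gives
\begin{equation}\label{eq:chain}
q_{i+2}\ \leq\ p_i\ <\ q_i\ \leq\ p_{i+2}\qquad\text{in the order }<_{i+1,i+2}.
\end{equation}
In particular $p_{i+2}<_{i+2,i+1}q_{i+2}$. By \eqref{eq:sym}, the element $b_{i+1}$ follows $b_{i+2}$ in $<_{p_{i+2}q_{i+2}}$, so the index $i+2$ is forward too. Therefore all three indices are forward, and \eqref{eq:chain} holds for every $i$.

It follows that $q_1,q_2,q_3$ are distinct. Since $q_j$ is the last element of $C'$ in $<_{j,j+1}$, taking $i=j-1$ in \eqref{eq:chain} yields
\[
q_{j+1}\ <_{j,j+1}\ q_{j+2}\ <_{j,j+1}\ q_j\qquad\text{for all }j.
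\]
These six relations say that in each of the triples
\[
\{b_1q_2,\ b_2q_3,\ b_3q_1\}\qquad\text{and}\qquad\{b_1q_3,\ b_2q_1,\ b_3q_2\}
\]
any two vertices are joined by an edge of $\T$. The triples have the same barycenter, so at least one of them is a missing triangle. Both lie in the face with vertices $b_iq_j$, which is a product of two triangles and has dimension four. This is a contradiction.
\end{proof}

\begin{remark}
If $\T$ is induced by heights $w$, one can choose $b,b'\in C$ and $x,x'\in C'$ that maximize $w(bx')+w(b'x)-w(bx)-w(b'x')$. Then $\{b,b'\}$ encloses all other elements of $C$. Lemma~\ref{lem:key} retains enough of this property for our purposes, without regularity.
\end{remark}

\subsection{An obstruction in rank two}
We now bring in the elements outside the two parallel classes.

\begin{lemma}\label{lem:wheel}
Suppose that $\T$ is locally flag. Let $b,b'\in C$ be distinct and let $x,x'\in C'$ be distinct. No element $d\in E\smallsetminus(S\cup C\cup C')$ lies both between $x$ and $x'$ in $<_{bb'}$ and between $b$ and $b'$ in $<_{xx'}$.
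\end{lemma}

\begin{proof}
Suppose that $d$ does. After renaming $x$ and $x'$ we have $x<_{bb'}d<_{bb'}x'$. Then $b<_{xx'}b'$ by \eqref{eq:sym}, and so $b<_{xx'}d<_{xx'}b'$. Thus $\T$ has the edges
\[
[bx,b'd],\qquad [bd,b'x'],\qquad [bx,x'd],\qquad [xd,b'x'].
\]
It also contains $[b'd,x'd]$ and $[bd,xd]$, which are edges of the polytope. Hence in each of the triples
\[
\{bx,\ b'd,\ x'd\}\qquad\text{and}\qquad\{b'x',\ bd,\ xd\}
\]
any two vertices are joined by an edge. The triples have the same barycenter, so at least one is a missing triangle. Both lie in the face obtained by contracting $S$ and restricting to $\{b,b',x,x',d\}$. This is the polytope of a connected matroid on five elements, so it has dimension four, a contradiction.
\end{proof}

Let $A$ and $D$ be disjoint subsets of a linearly ordered set. We say that they are \textbf{mixed} if, when $A\cup D$ is listed in increasing order, no $50$ consecutive entries all belong to $A$, and no $50$ consecutive entries all belong to $D$.

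\begin{proposition}\label{prop:local}
Let $m=15000$, and suppose that $\T$ is locally flag. Let $D$ be an $m$-subset of $E\smallsetminus(S\cup C\cup C')$. Then at least one of the following holds.
\begin{enumerate}[\rm(a)]
\item There are distinct $b,b'\in C$ such that $C'$ and $D$ are not mixed in $<_{bb'}$.
\item There are distinct $x,x'\in C'$ such that $C$ and $D$ are not mixed in $<_{xx'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:key}, some pair $\{b,b'\}\subseteq C$ encloses at least $\binom m3/\binom m2=(m-2)/3$ elements. Let $x$ and $x'$ be the first and the last element of $C'$ in $<_{bb'}$. Counting $b$ and $b'$ themselves, the interval from $b$ to $b'$ in $<_{xx'}$ contains more than $5000$ elements of $C$.

Assume that neither (a) nor (b) holds. Divide $5000$ consecutive elements of $C$ in this interval into $100$ groups of $50$ consecutive ones. Between the first and the last member of each group there is an element of $D$. So at least $100$ elements of $D$ lie between $b$ and $b'$ in $<_{xx'}$. In the order $<_{bb'}$, at most $49$ elements of $D$ precede $x$ and at most $49$ follow $x'$. Hence one of those $100$ elements lies between $x$ and $x'$, contradicting Lemma~\ref{lem:wheel}.
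\end{proof}

\begin{example}
For a single matroid of rank two this condition is easy to meet. Place the elements on a circle so that each parallel class occupies an arc, and view the bases as chords. Joining two bases whenever their chords meet gives the graph of a flag triangulation; compare \cite{OH,Blum}. Each order $<_{bb'}$ follows the circle, so every other parallel class is an interval in it.
\end{example}

\subsection{Counting the orders}
Let $m=15000$. Let $H$ be any $h$-set, $\T$ a triangulation of $\FF_H$, and $D$ an $m$-subset of $E\smallsetminus H$. For $S\subseteq H$ we denote by $\cA_S(\T,D)$ the family of all $m$-sets $A\subseteq E\smallsetminus(H\cup D)$ such that, for some distinct $b,b'\in H\smallsetminus S$, the sets $A$ and $D$ are not mixed in $<_{bb'}$. The next lemma shows that these families are small on average, and that there are few possibilities for them.

\begin{lemma}\label{lem:count}
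Let $m=15000$ and $n\geq h+2m$, and fix an $h$-set $H$.
\begin{enumerate}[\rm(a)]
\item For every $\T$ and every $S\subseteq H$,
\[
\sum_D|\cA_S(\T,D)|\ \leq\ \frac1{100}\binom{n-h}{m}\binom{n-h-m}{m}.
\]
\item As $\T$ and $D$ vary, the number of distinct tuples $(\cA_S(\T,D))_{S\subseteq H}$ is at most
\[
n^m\exp\Big(m^3nN\,\frac{\ln k}{k}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose an ordered pair $(A,D)$ of disjoint $m$-subsets of $E\smallsetminus H$ uniformly at random, and condition on $A\cup D$. Any $50$ given elements of this union all lie in $A$ with probability at most $2^{-50}$, and likewise for $D$. So in a fixed linear order the two sets fail to be mixed with probability at most $4m\cdot2^{-50}$. Up to reversal there are at most $m^2/2$ orders to consider, and $2m^3\cdot2^{-50}<1/100$.

(b) There are at most $n^m$ choices for $D$; fix one. Whether $A$ and $D$ are mixed in a linear order depends only on the numbers $|\{d\in D: d<y\}|$ for $y\in A$. Therefore the tuple is determined once we know, for all $S$, $b$, $b'$, all $y\in E\smallsetminus(H\cup D)$ and all $d\in D$, whether $y<_{bb'}d$. With $Z=S+b+b'$, this relation says that $[Z-b'+y,\,Z-b+d]$ is an edge. By Lemma~\ref{lem:orders}(c), all this information is encoded by one linear order on $Z$ for each triple $(y,d,Z)$. The number of possibilities is thus at most $(k!)^{nm\binom hk}$. It remains to note that $k!\leq k^{k-1}$ and
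\[
\binom hk=N\cdot\frac{m(m-1)}{k(k-1)}.\qedhere
\]
\end{proof}

\subsection{Random packings}
We need a dense packing in which, for most blocks $H$, the $N$ links $\CC_S$ with $S\subseteq H$ behave like independent random families. For a family $\cA_S$ of $m$-subsets of $E\smallsetminus S$, let
\[
\rho(\cA_S):=|\cA_S|\Big/\binom{n-k+2}{m}
\]
be its density. A \textbf{test} for an $h$-set $H$ is a tuple $(\cA_S)_{S\subseteq H}$ of such families.

\begin{lemma}\label{lem:random}
Fix $k\geq3$, $m\geq 2$ and $\varepsilon>0$, and let $n$ be sufficiently large. Suppose that for each $h$-set $H$ we are given a list of at most $\exp\big(\varepsilon^2nN/(10m^2)\big)$ tests. Then there is a packing $\HH$ with the following properties.
\begin{enumerate}[\rm(i)]
\item At least half of the $(k-1)$-subsets of $E$ lie in a block.
\item For all but at most $\varepsilon|\HH|$ blocks $H$, every test on the list of $H$ satisfies
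\begin{equation}\label{eq:test}
\sum_{S\subseteq H}|\CC_S\cap\cA_S|\ \leq\ \frac nm\Big(2\varepsilon N+\sum_{S\subseteq H}\rho(\cA_S)\Big).
\end{equation}
\end{enumerate}
\end{lemma}

We use the random greedy packing. Every $(k-1)$-set lies in exactly $R:=\binom{n-k+1}{m-1}$ sets of size $h$. Say that two distinct $h$-sets \textbf{clash} if they share at least $k-1$ elements. Each $h$-set clashes with at most $\kappa R$ others, where $\kappa:=\binom h{k-1}$. Give every $h$-set an independent birth time, uniform in $[0,R]$. Examine the sets in order of birth, and accept a set if it clashes with no set accepted before.

Spencer \cite{Spencer} analyzed this process in his proof of R\"odl's packing theorem \cite{Rodl}; see also \cite[Section~3.6]{AS}. We need the following consequence: \emph{for fixed $k$ and $m$ and every $\eta>0$ there is a constant $\tau$ such that, for all large $n$, a given $(k-1)$-set lies in a set accepted by time $\tau$ with probability at least $1-\eta$.} The chains used below are the backward exploration from Spencer's argument.

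\begin{proof}[Proof of Lemma~\ref{lem:random}]
Fix $\tau$ as above for $\eta=1/4$. Let $\omega_G$ be the birth time of the $h$-set $G$ if this time is at most $\tau$, and let $\omega_G=\infty$ otherwise. Call $G$ \emph{alive} if $\omega_G<\infty$. The vector $\omega=(\omega_G)$ determines the packing $\HH(\omega)$ of sets accepted by time $\tau$, whose links we denote by $\CC_S(\omega)$. By Markov's inequality, $\HH(\omega)$ satisfies (i) with probability at least $1/2$. We will show that it satisfies (ii) with probability $1-o(1)$. All asymptotic notation refers to $n\to\infty$ with $k,m,\varepsilon,\tau$ fixed, and is uniform in the sets and tests involved.

\medskip\noindent\emph{Step 1: local dependence.}
Let $T$ be a $(k-1)$-set. A \emph{chain from $T$} is a sequence $G_1,\dots,G_j$ of alive sets, with $j\geq1$, such that $T\subseteq G_1$, consecutive members clash, and $\omega_{G_1}>\dots>\omega_{G_j}$. Let $Q(T,\omega)$ be the family of all $h$-sets, alive or not, that contain $T$ or clash with the last member of a chain from $T$. We claim:
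\begin{enumerate}
\item[$(\star)$] If $\omega'$ agrees with $\omega$ on $Q(T,\omega)$, then $Q(T,\omega')=Q(T,\omega)$. Moreover, $T$ lies in the same block of $\HH(\omega)$ and of $\HH(\omega')$, or in a block of neither.
\end{enumerate}
Indeed, induction on the length shows that $\omega$ and $\omega'$ have the same chains from $T$. Every alive set that clashes with the last member of a chain and is born earlier extends that chain. So, by induction on the birth time, each member of a chain is accepted in both processes or in neither. This proves $(\star)$.

A given sequence of $j$ distinct sets is alive with decreasing birth times with probability $(\tau/R)^j/j!$. Hence the expected number of chains from $T$ is at most $\sum_j(\kappa\tau)^j/j!\leq e^{\kappa\tau}$, and the expected size of $Q(T,\omega)$ is $O(R)=O(n^{m-1})$. An alive member of $Q(T,\omega)$ is either the last member of a chain, or it clashes with the last member of a chain to which it does not belong. So the expected number of alive members is at most $(1+\kappa\tau)e^{\kappa\tau}=O(1)$.

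For a $(k-2)$-set $S$ and an $h$-set $G$ put
\begin{align*}
q_S(G)&:=\sum_{x\notin S}\Pr\big[G\in Q(S+x,\omega)\big],\\
q^*_S(G)&:=\sum_{x\notin S}\Pr\big[G\in Q(S+x,\omega)\text{ and $G$ is alive}\big].
\end{align*}
The sums of these quantities over all $G$ are $O(n^m)$ and $O(n)$, respectively. Both quantities are invariant under the permutations of $E\smallsetminus S$, and the orbit of $G$ has size $\binom{n-k+2}{|G\smallsetminus S|}$. Consequently
\begin{equation}\label{eq:q}
q_S(G)=O\big(n^{m-|G\smallsetminus S|}\big),\qquad q^*_S(G)=O\big(n^{1-|G\smallsetminus S|}\big).
\end{equation}
Now let $S\neq S'$, and group the sets $G$ according to their intersection with $S\cup S'$. There are $O(1)$ groups, and the group of $G$ has $O(n^{|G\smallsetminus(S\cup S')|})$ members. Furthermore,
\[
|G\smallsetminus S|+|G\smallsetminus S'|-|G\smallsetminus(S\cup S')|=|G\smallsetminus(S\cap S')|\geq h-(k-3)=m+1.
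\]
Together with \eqref{eq:q} this gives
\begin{equation}\label{eq:collision}
\sum_G q^*_S(G)\,q_{S'}(G)=O(1)\qquad\text{whenever }S\neq S'.
\end{equation}

\medskip\noindent\emph{Step 2: comparison with independent links.}
Fix an $h$-set $H$, and let $S_1,\dots,S_N$ be its $(k-2)$-subsets. Let $\xi^1,\dots,\xi^N$ be independent copies of $\omega$. We define $\omega^1,\dots,\omega^N$ recursively, starting from $\omega^1:=\xi^1$. Given $\omega^i$, put
\[
\cQ_i:=\bigcup_{j\leq i}\ \bigcup_{x\notin S_j}Q(S_j+x,\omega^i),
\]
and let $\omega^{i+1}$ agree with $\omega^i$ on $\cQ_i$ and with $\xi^{i+1}$ elsewhere.

By $(\star)$, for each fixed family $\cQ$ the event $\cQ_i=\cQ$ depends only on the coordinates of $\omega^i$ in $\cQ$. Replacing the other coordinates by fresh ones therefore does not change the distribution. By induction, every $\omega^i$ is distributed as $\omega$. Also by $(\star)$, the block containing $S_i+x$, if there is one, is the same for $\omega^i,\omega^{i+1},\dots,\omega^N$.

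Finally, obtain $\widetilde\omega$ from $\omega^N$ by replacing the coordinate of $H$ with an independent uniform number in $[0,\tau]$. Then $\widetilde\omega$ is distributed as $\omega$ conditioned on $H$ being alive.

Call a pair $(i,x)$ with $x\notin S_i$ \emph{exceptional} if $\omega^i$ and $\xi^i$ differ somewhere on $Q(S_i+x,\xi^i)$, or if $H\in Q(S_i+x,\omega^N)$. If $\omega^i$ and $\xi^i$ differ at $G$, then $i\geq 2$, the set $G$ lies in $\cQ_{i-1}$, and $G$ is alive in $\xi^i$ or in $\omega^{i-1}$. The vectors $\xi^i$ and $\omega^{i-1}$ are independent. Hence the expected number of exceptional pairs is at most
\[
\sum_{j<i}\sum_G\Big(q^*_{S_i}(G)\,q_{S_j}(G)+q_{S_i}(G)\,q^*_{S_j}(G)\Big)+\sum_i q_{S_i}(H).
\]
This is $O(1)$, by \eqref{eq:collision} and by \eqref{eq:q} with $|H\smallsetminus S_i|=m$.

If $(i,x)$ is not exceptional, then $(\star)$ shows that the block containing $S_i+x$, if there is one, is the same for $\xi^i$, $\omega^i$, $\omega^N$ and $\widetilde\omega$. So, by Markov's inequality, with probability $1-o(1)$ we have
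\begin{equation}\label{eq:close}
\sum_{i=1}^N\big|\CC_{S_i}(\widetilde\omega)\smallsetminus\CC_{S_i}(\xi^i)\big|\ \leq\ \frac{\varepsilon nN}{m}.
\end{equation}

\medskip\noindent\emph{Step 3: concentration.}
Fix a test for $H$ and put $Y:=\sum_i|\CC_{S_i}(\xi^i)\cap\cA_{S_i}|$. The families $\CC_{S_i}(\xi^i)$ are independent, and the distribution of the $i$-th one is invariant under the permutations of $E\smallsetminus S_i$. Thus $Y$ has the same distribution as
\[
Y':=\sum_{i=1}^N\big|\pi_i\big(\CC_{S_i}(\xi^i)\big)\cap\cA_{S_i}\big|,
\]
where the $\pi_i$ are uniform permutations of the sets $E\smallsetminus S_i$, independent of each other and of everything else.

Condition on $\xi^1,\dots,\xi^N$. The expectation of $Y'$ is then at most $\frac nm\sum_i\rho(\cA_{S_i})$. The members of a link are disjoint, so composing one $\pi_i$ with a transposition changes $Y'$ by at most $2$. Revealing the values of the permutations one at a time therefore gives a martingale with at most $nN$ steps and with differences bounded by $2$. Azuma's inequality \cite[Section~7.2]{AS} yields
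\[
\Pr\Big[Y>\frac nm\Big(\varepsilon N+\sum_i\rho(\cA_{S_i})\Big)\Big]\ \leq\ \exp\Big(-\frac{\varepsilon^2nN}{8m^2}\Big).
\]
The sum of these bounds over the list of $H$ is $o(1)$. The event \eqref{eq:close} does not depend on the test. We conclude that, conditioned on $H$ being alive, \eqref{eq:test} holds for all tests on the list of $H$ with probability $1-o(1)$.

The expected number of alive sets is $\binom nh\tau/R=O(n^{k-1})$. So the expected number of blocks that fail a test is $o(n^{k-1})$. On the other hand, (i) implies $|\HH|\geq\binom n{k-1}/(2\kappa)$. By Markov's inequality, the probability that (i) holds and (ii) fails is $o(1)$. For large $n$, both properties therefore hold with positive probability.
\end{proof}

\subsection{Paving matroids without flag triangulations}
We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $k\geq 10^{27}$, and let $n$ be sufficiently large in terms of $k$. There is a paving matroid $\M$ of rank $k$ on $n$ elements such that every triangulation of $\PP(\M)$ has a missing triangle contained in a four-dimensional face. In particular, $\PP(\M)$ has no flag triangulation.
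\end{theorem}

The order of the choices deserves a comment. The triangulation is chosen after the matroid and may depend on it in any way. However, the face $\FF_H$ is the same for all packings that contain $H$. We can therefore list in advance every test that a triangulation of this face could produce, and only then choose the packing.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=15000$ and $\varepsilon=1/20$. To an $h$-set $H$ assign the list of all tests $(\cA_S(\T,D))_{S\subseteq H}$, where $\T$ is a triangulation of $\FF_H$ and $D$ is an $m$-subset of $E\smallsetminus H$. We have
\[
\frac{k}{\ln k}>10^{25}>4000\,m^5=\frac{10\,m^5}{\varepsilon^2}.
\]
So, by Lemma~\ref{lem:count}(b), these lists satisfy the hypothesis of Lemma~\ref{lem:random} when $n$ is large. Let $\HH$ be the resulting packing and let $\M=\M(\HH)$. Suppose that $\PP(\M)$ has a locally flag triangulation $\T$, and write $\T_H$ for its restriction to $\FF_H$.

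Let $\Omega$ be the set of quadruples $(H,S,C',D)$ such that $H\in\HH$, $S\subseteq H$, the set $C'\in\CC_S$ is different from $H\smallsetminus S$, and $D$ is an $m$-subset of $E\smallsetminus(H\cup C')$. Call a quadruple \emph{unmixed} if $C'\in\cA_S(\T_H,D)$. We estimate the number $U$ of unmixed quadruples in two ways, in terms of
\[
W:=|\HH|\cdot N\cdot\frac nm\cdot\binom nm .
\]

For the lower bound put $c_S:=|\CC_S|$, so that $\sum_Sc_S=|\HH|N$. The number of elements $x\notin S$ for which $S+x$ lies in a block is $mc_S$. By property (i), the average of $c_S$ over all $(k-2)$-sets is thus at least $(n-k+2)/(2m)$. The Cauchy--Schwarz inequality gives
\[
|\Omega|=\binom{n-h-m}{m}\sum_Sc_S(c_S-1)\ \geq\ \binom{n-h-m}{m}\,|\HH|\,N\Big(\frac{n-k+2}{2m}-1\Big),
\]
and the right-hand side is $(1/2-o(1))W$. The map
\[
(H,S,C',D)\longmapsto(S\cup C',\,S,\,H\smallsetminus S,\,D)
\]
is an involution of $\Omega$. By Proposition~\ref{prop:local}, each of its orbits contains an unmixed quadruple. Hence
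\[
U\ \geq\ \big(\tfrac14-o(1)\big)W .
\]

For the upper bound, first let $H$ be a block for which \eqref{eq:test} holds for all tests on its list. Summing over $D$ and using Lemma~\ref{lem:count}(a), we see that the number of unmixed quadruples with first entry $H$ is at most
\[
\sum_D\frac nm\Big(2\varepsilon N+\sum_{S\subseteq H}\rho\big(\cA_S(\T_H,D)\big)\Big)\ \leq\ \Big(\frac1{10}+\frac1{100}\Big)N\,\frac nm\binom nm .
\]
By property (ii) there are at most $|\HH|/20$ other blocks, and each is the first entry of at most $N\frac nm\binom nm$ quadruples. Altogether
\[
U\ \leq\ \Big(\frac1{10}+\frac1{100}+\frac1{20}\Big)W=\frac4{25}\,W .
\]
Since $4/25<1/4$, the two bounds are incompatible when $n$ is large.
\end{proof}

Every matroid base polytope is a polymatroid base polytope, so Theorem~\ref{thm:main} disproves Conjecture~\ref{conj}. The obstruction also passes to related objects.

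\begin{corollary}\label{cor}
Let $\M$ be a matroid as in Theorem~\ref{thm:main}.
\begin{enumerate}[\rm(a)]
\item If a matroid has $\M$ or its dual as a minor, then neither its base polytope nor its independence polytope has a flag triangulation.
\item The toric ideal of $\M$ has no quadratic Gr\"obner basis.
\end{enumerate}
\end{corollary}

\begin{proof}
Both polytopes in (a) have a face affinely isomorphic to $\PP(\M)$, and flag triangulations restrict to flag triangulations of faces. For (b), recall that the radical of an initial ideal of the toric ideal is the Stanley--Reisner ideal of a triangulation of $\PP(\M)$ \cite[Theorem~8.3]{Sturmfels}. If the initial ideal were generated by quadratic monomials, this triangulation would be flag.
\end{proof}

\section{Final remarks and open problems}
\noindent
Theorem~\ref{thm:main} shows that flagness is already out of reach for matroid polytopes in general, before regularity or unimodularity is imposed. It does not describe the matroids for which flag triangulations exist. We close with some questions in this direction.

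\subsection{Smaller counterexamples}
Our matroids are very large, and they are not explicit. The size of the rank is used only to make the factor $(\ln k)/k$ in Lemma~\ref{lem:count}(b) small. Proposition~\ref{prop:local} holds in every rank, and Lemmas~\ref{lem:key} and~\ref{lem:wheel} do not require large parallel classes.

\begin{problem}
Find an explicit matroid whose base polytope has no flag triangulation, and determine the smallest rank of such a matroid. Is it three?
\end{problem}

\subsection{Other classes of matroids}
The matroids whose base polytopes have a flag triangulation form a class that is closed under minors and duality. Our argument leaves two natural families undecided. For sparse paving matroids the parallel classes in a contraction of rank two have at most two elements, so Lemma~\ref{lem:key} says nothing. For representable matroids we have no analogue of Lemma~\ref{lem:random}.

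\begin{question}
Does the base polytope of every sparse paving matroid have a flag triangulation? What about graphic matroids, or matroids representable over a given field?
\end{question}

\subsection{The base ring}
Yu and Yuen \cite{YY} proved White's conjecture for paving matroids, so the toric ideals of our examples are generated by quadrics. By Corollary~\ref{cor} they have no quadratic Gr\"obner basis. The Koszul property, about which Herzog and Hibi also asked in \cite{HH}, lies between these two conditions.

\begin{question}
Are the base rings of the matroids in Theorem~\ref{thm:main} Koszul?
\end{question}

\end{document}
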